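\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PR}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\bj}{\mathbf j}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\supp}{\operatorname{supp}}

\title{Which mutation laws lead to a quasi-stationary regime\\
in a changing environment?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

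\section*{Abstract}
We study Velleret's model of adaptation, in which a drifting and jumping
phenotypic lag in $\R^d$ is coupled to a logistic Feller diffusion. We replace
his density assumptions on the mutation law by necessary and sufficient
conditions for uniform exponential convergence to the quasi-stationary
distribution. Two elementary conditions are always necessary: the law must be
spread out, and it must be able to offset the drift. They are sufficient for
$d=1$. When deleterious mutations can fix, they are also sufficient for all
absolutely continuous laws. For arbitrary laws and smooth coefficients with
suitable bounds, they are then sufficient exactly when $d\le3$. In every
dimension, we characterize the laws for which convergence holds whatever the
coefficients. The one extra condition is that measures of finite
Donsker--Varadhan entropy be absolutely continuous.

\medskip\noindent
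Keywords: moving optimum, quasi-stationary distribution, singular jump
measure, critical dimension, entropy.

\section{Introduction}

\subsection{Eco-evolutionary motivations}

A population whose environment drifts steadily survives only while new
mutations compensate for the drift. In the moving optimum model
\cite{KH,NP}, the population is summarized by its lag behind the optimal
trait. This lag moves at constant speed and jumps when a mutation fixes.
Velleret \cite{V1} coupled it to a random population size, so that
maladaptation causes extinction. His main theorem says that surviving
populations approach a unique quasi-stationary distribution (QSD)
exponentially fast.

That theorem requires two things of the mutation law $\nu$. First, $\nu$ must
dominate a multiple of Lebesgue measure on a spherical shell centered at the
origin (assumption [H4] there). Second, if $d\ge2$, it must be absolutely
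continuous, with a locally uniform bound on the density of the effect of a
fixed mutation (assumption [H5]). This excludes mutations confined to certain
directions, mutations of a given size, and mutations acting on one trait out
of several. Our purpose is to find what is really needed.

The results are stated and discussed in Section~\ref{s:res}.
Section~\ref{s:crit} reduces convergence to three estimates, which are proved
in Sections~\ref{s:esc}--\ref{s:abs}. Section~\ref{s:nec} contains the
converse statements and the counterexamples.

\subsection{The stochastic model}

Let $v,\gamma>0$, and let $\nu$ be a finite nonzero measure on $\R^d$ with
$\nu(\{0\})=0$. We choose the unit of population size so that the size is
$N=Y^2$. The process $Z=(X,Y)$ of \cite{V1} lives on
$\cZ=\R^d\times(0,\infty)$ and solves
\begin{align*}
X_t&=x-vt\,e_1+\int_{[0,t]\times\R^d\times\R_+}
 w\,\one_{\{u\le f(Y_s)g(X_{s-},w)\}}\,\mathcal M(ds,dw,du),\\
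Y_t&=y+\int_0^t\psi(X_s,Y_s)\,ds+B_t,\qquad
\psi(x,y)=-\frac1{2y}+\frac{r(x)y}2-\frac{\gamma y^3}2 .
\end{align*}
Here $B$ is a Brownian motion and $\mathcal M$ is an independent Poisson
measure of intensity $ds\,\nu(dw)\,du$. Thus
\[
dN_t=(r(X_t)N_t-\gamma N_t^2)\,dt+2\sqrt{N_t}\,dB_t .
\]
The functions $r$, $f$ and $g$ describe growth, mutation supply and fixation.
Under assumption (H) below, the solution is built one jump at a time until the
extinction time $\tau$, the limit of the exit times from compact subsets of
$\cZ$. We set $N_t=0$ for $t\ge\tau$, and
$P_t\phi(z)=\E_z[\phi(Z_t);t<\tau]$.

Let $J_t$ be the number of jumps up to time $t$. Their times and sizes form
the \emph{record} $\bj=(t_i,w_i)_{i\le k}$. Let $\Pi_t$ be the measure equal
to $\prod_{i\le k}dt_i\,\nu(dw_i)$ on the records with
$0\le t_1\le\dots\le t_k\le t$, for each $k\ge0$. Put
\[
x^{\bj}_s=x-vs\,e_1+\sum_{t_i\le s}w_i,\qquad
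\mathbf g(x,\bj)=\prod_i g\Big(x-vt_ie_1+\sum_{l<i}w_l,\,w_i\Big),\qquad
G(x)=\int g(x,w)\,\nu(dw).
\]
The construction gives, for $F\ge0$,
\begin{equation}\label{e:rec}
\E_{(x,y)}[F(\bj,Y);t<\tau]=\int\Pi_t(d\bj)\,\mathbf g(x,\bj)\,
\E^{x,\bj}_y\Big[F(\bj,Y)\prod_if(Y_{t_i})\,
e^{-\int_0^tf(Y_s)G(x^\bj_s)ds};\,Y_t>0\Big].
\end{equation}
Under $\E_y^{x,\bj}$, the process $Y$ has drift $\psi(x_s^\bj,\cdot)$ and is
absorbed at $0$.

\subsection{Elementary notations}

We write $x=(x_1,x^\perp)\in\R\times\R^{d-1}$ and identify $\R^{d-1}$ with
$e_1^\perp$. The image of $\nu$ under $w\mapsto w^\perp$ is $\nu^\perp$. We set
\[
\nabla_w\phi(x)=\phi(x+w)-\phi(x),\qquad
\Delta_\delta\phi=\nabla_\delta\phi+\nabla_{-\delta}\phi .
\]
The supremum norm is $\|\cdot\|$ and its dual norm is $\|\cdot\|_{TV}$. The
kernel $\phi(z)\mu(dz')$ is written $\phi\otimes\mu$, and $\Leb_K$ is Lebesgue
measure restricted to $K$. The letter $I$ always denotes a compact interval of
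$(0,\infty)$ of positive length. Positive constants $c,C$ may change from line
to line.

\section{Exponential convergence to the QSD}\label{s:res}

\subsection{Hypotheses}

The following set of assumptions, called (H), is always in force.
\begin{itemize}
\item[{[H1]}] $f$ is continuous and positive on $(0,\infty)$.
\item[{[H2]}] $g\ge0$ is continuous, and bounded on $K\times\R^d$ for each
compact $K$.
\item[{[H3]}] $r$ is continuous, and $r(x)\to-\infty$ as $|x|\to\infty$.
\end{itemize}
These are the first three assumptions of \cite{V1}, without the local
Lipschitz condition on $r$. As there, we always assume one of two regimes.
\begin{itemize}
\item[(D)] Deleterious mutations can fix: $g>0$ everywhere.
\item[(A)] Only advantageous mutations fix: $g(x,w)>0$ if and only if
$|x+w|<|x|$.
\end{itemize}
Under (A) with $d=1$, let $W=\sup\supp\nu$, let $\cO=(-\infty,W/2)$, and let
$\nu_*$ be the restriction of $\nu$ to $(-W,\infty)$. In all other cases, let
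$\cO=\R^d$ and $\nu_*=\nu$. The basic conditions on $\nu$ are these.
\begin{itemize}
\item[{[S]}] Some convolution power of $\nu_*$ is not singular with respect to
Lebesgue measure.
\item[{[C]}] $\nu\{w:u\cdot w>0\}>0$ for every $u\neq0$ with $u_1\ge0$.
\item[{[C$'$]}] Some bounded subset of $\supp\nu\setminus\{0\}$ meets every
half-line from the origin.
\end{itemize}
We write (Acc) for ``[S] and [C]'', where [C] is strengthened to [C$'$] in the
case (A), $d\ge2$. For $d=1$, condition [C] just says that $\nu(0,\infty)>0$.
Three further conditions appear in some of the statements.
\begin{itemize}
\item[{[T]}] Either $d=1$, or some convolution power of $\nu^\perp$ is
absolutely continuous on $\R^{d-1}$.
\item[{[M]}] $g$ is bounded and $f(y)\le C(1+y^2)$.
\item[{[R]}] Every probability measure $m$ on $\R^d$ with $\cI(m)<\infty$ is
absolutely continuous, where
\[
\cI(m)=\sup_{\phi\in C_b^1(\R^d)}\int\Big[v\,\partial_1\phi(x)
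-\int\big(e^{\nabla_w\phi(x)}-1\big)\nu(dw)\Big]m(dx).
\]
\end{itemize}
Condition [M] allows a mutation supply proportional to the population size.
The functional $\cI$ is the Donsker--Varadhan entropy \cite{DV} of the L\'evy
process with drift $-ve_1$ and jump measure $\nu$. It does not involve $f$,
$g$ or $r$.

\subsection{Statement of the main theorems}

The conclusion of the main theorem of \cite{V1} is the following property.
\begin{itemize}
\item[(E)] There are a probability measure $\alpha$, a bounded function $h>0$
with $\alpha(h)=1$, and constants $\lambda\ge0$, $c,C>0$ such that
\[
\sup_{z\in\cZ}\big\|e^{\lambda t}P_t(z,\cdot)-h(z)\,\alpha\big\|_{TV}
\le Ce^{-ct}\qquad(t\ge0).
\]
\end{itemize}
It implies that $\alpha P_t=e^{-\lambda t}\alpha$, that $\alpha$ is the only
QSD, and that the Q-process exists and is exponentially ergodic; see
\cite{V1,V2}.

\begin{theo}\label{t:1}
\textup{(i)} Property \textup{(E)} implies \textup{[S]} and \textup{[C]}.

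\textup{(ii)} Conditions \textup{(Acc)} and \textup{[T]} imply \textup{(E)}.

In particular, \textup{(E)} is equivalent to \textup{[S]} and \textup{[C]}
whenever $d=1$. The same equivalence holds in every dimension under
\textup{(D)} and \textup{[T]}.
\end{theo}

The second theorem identifies the exact class of mutation laws under (D).

\begin{theo}\label{t:2}
\textup{(i)} Conditions \textup{(Acc)}, \textup{[M]} and \textup{[R]} imply
\textup{(E)}.

\textup{(ii)} Fix $d,v,\gamma,\nu$. Property \textup{(E)} holds for all
$f,g,r$ satisfying \textup{(H)}, \textup{(D)} and \textup{[M]} if and only if
$\nu$ satisfies \textup{[S]}, \textup{[C]} and \textup{[R]}.
\end{theo}

The third theorem says when regularity of the coefficients makes [R]
unnecessary. Under (D), set for $\delta\in\R^{d-1}$
\[
\omega(\delta)=\|\Delta_\delta r\|+\sup_w\|\Delta_\delta g(\cdot,w)\|
+\sup_w\|\Delta_\delta\log g(\cdot,w)\| .
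\]

\begin{theo}\label{t:3}
Let $d\ge2$.

\textup{(i)} Assume \textup{(D)}, \textup{[M]} and
\begin{equation}\label{e:dini}
\int_{\{\delta\in\R^{d-1}:\,|\delta|\le1\}}\frac{d\delta}{\omega(\delta)}=\infty .
\end{equation}
Then \textup{(E)} is equivalent to \textup{[S]} and \textup{[C]}. This applies
whenever $\omega(\delta)=O(|\delta|^\beta)$ and $d\le1+\beta$.

\textup{(ii)} Let $0<\beta\le2$ and $d>1+\beta$. There is a model satisfying
\textup{(D)}, \textup{[M]} and $\omega(\delta)=O(|\delta|^\beta)$ for which
\textup{(E)} fails. In this model $f=1$, $r(x)=-|x|^2$, and $\nu$ dominates a
multiple of Lebesgue measure on the unit ball. If $\beta=2$, then $g$ is real
analytic.
\end{theo}

\begin{rem}
$\star$ Assumption [H4] of \cite{V1} implies (Acc), and [H5] implies [T]. So
Theorem~\ref{t:1} contains the main theorem of \cite{V1}. For $d\ge2$ it also
covers every rotation invariant $\nu$, such as the uniform law on a sphere.

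$\star$ Under (A) with $d\ge2$, assumption [H5], as stated in the arXiv
version of \cite{V1}, cannot hold. Indeed, the volume of
$\{w:|x+w|<|x|,\ \frac{d\nu}{dw}>0\}$ is continuous in $x$, vanishes at $0$,
and is not identically zero. It therefore takes arbitrarily small positive
values, and probability densities carried by these sets have no common bound.
Theorem~\ref{t:1} is thus new in this regime even for Gaussian mutations.

$\star$ The models of Theorem~\ref{t:3}(ii) satisfy all the assumptions of
\cite{V1} except [H5]. Hence [H5] cannot simply be deleted in any dimension
$d\ge2$.

$\star$ Under (A) with $d\ge2$ we do not obtain an equivalence: [C] is
necessary, but our proof uses [C$'$].
\end{rem}

\subsection{Eco-evolutionary implications}

With a single trait, convergence fails only for elementary reasons. Either no
mutation follows the optimum, or sums of mutations never acquire a density.
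With several traits there is a new obstruction. Suppose that most mutations
affect only the trait under directional selection. A population that is ideally
placed in the other traits may survive best by avoiding all pleiotropic
mutations, and conditioning on survival then preserves its initial state in
those traits. This happens in Theorem~\ref{t:3}(ii). By Theorem~\ref{t:3}(i),
it cannot happen for at most three traits if $\omega(\delta)=O(|\delta|^2)$.

\subsection{Quasi-ergodicity of related models}

For the lag alone, with a killing rate, Coville and Hamel \cite{CH} construct
principal eigenfunctions in dimension one; see \cite{TZ,Vo} for recent work on
such eigenvalues. Cloez and Gabriel \cite{CG} prove exponential convergence
for $d=1$ when the jump kernel dominates Lebesgue measure near the origin.
They also point out that lattice jumps lead to periodicity. Velleret \cite{V2}
treats higher dimensions with a jump density, as well as a model without drift
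whose jumps follow the coordinate axes. Without drift, see also
\cite[Section 12]{FGM}.

In models without drift, it is classical that concentration depends on the
local integrability of $1/(\max a-a)$, where $a$ is the fitness
\cite{BB,C1,C2}. Condition \eqref{e:dini} and our counterexample are modeled
on this dichotomy. In those works the competing singular trajectory stays at
rest. Here it may make infinitely many singular jumps, about which nothing is
assumed.

\subsection{The mathematical perspective on quasi-stationarity}

General criteria for exponential convergence are given in
\cite{CV,BCGM,V3,V2,Vi}. They require a comparison of survival probabilities,
or a bound on a non-compact part of the semigroup. For singular $\nu$,
verifying this is the main difficulty.

The division into mixing, escape and absorption comes from \cite{V3,V2,V1},
which build on \cite{CV}. So does the use of stopping times in
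Lemma~\ref{l:stop}. We prove the variant of their criterion that we need by
the splitting and renewal method of \cite{Nu}. The main new step is in
Subsections~\ref{s:block}--\ref{s:low}, where entropy inequalities show that
trajectories which avoid regularization die at a strictly larger rate. The
proof that [R] is necessary follows an idea of Israel \cite{Is}, who used the
Bishop--Phelps method to produce phase transitions. We use Ekeland's principle
\cite{Ek} instead.

\section{Main properties leading to the convergence}\label{s:crit}

\subsection{A general criterion}

Put $\cZ_0=\cO\times(0,\infty)$ and $a(t)=\|P_t1\|$. By submultiplicativity,
$\lambda=-\lim t^{-1}\log a(t)$ exists and $a(t)\ge e^{-\lambda t}$. Consider
the following properties, the first of which implies $\lambda<\infty$.
\begin{itemize}
\item[(A1)] \emph{Mixing.} For all compact $K\subset\cZ$ and
$K'\subset\cZ_0$, and every sufficiently large $t$, there is $c>0$ such that
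$P_t\ge c\,\one_K\otimes\Leb_{K'}$.
\item[(A2)] \emph{Escape.} For every $\eps>0$ there are a compact
$K\subset\cZ$ and $C$ such that
\[
\sup_z\E_z\Big[\int_0^1\one_{K^c}(Z_s)\,ds;\,1<\tau\Big]\le\eps,
\qquad P_11\le C\,P_1\one_K+\eps .
\]
\item[(A3)] \emph{Absorption.} For every compact $K\subset\cZ$ and $\eps>0$
there are $T,C$ and a compact $K'\subset\cZ_0$ such that
\[
\sup_KP_{T+t}1\le C\int_{K'}P_t1(z)\,dz+\eps\,e^{-\lambda T}a(t)\qquad(t\ge0).
\]
\end{itemize}
Let $(q_t)$ be a nonincreasing family of $[0,1]$-valued functions with
$q_{t+s}\le P_sq_t$, for instance $q_t=P_t1$. For $s\in[0,1]$ we have
$q_{t+1}\le P_s(\one_Kq_t)+\|q_t\|P_s(\one_{K^c}P_{1-s}1)$. Integrating in
$s$, with $K$ as in (A2), gives
\begin{equation}\label{e:loc}
\|q_{t+1}\|\le\sup_Kq_t+\eps\|q_t\| .
\end{equation}

\begin{prop}\label{p:crit}
Properties \textup{(A1)--(A3)} imply \textup{(E)}.
\end{prop}

\begin{proof}
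Write $\tilde P_t=e^{\lambda t}P_t$ and $\tilde a(t)=e^{\lambda t}a(t)\ge1$.

\emph{Step 1: comparison of survival.} Take $\eps=e^{-\lambda}/4$, then $K$
from (A2), then $T,K'$ from (A3). We may assume that $K'$ has positive
measure. Let $\zeta$ be the uniform law on $K'$, and $b(t)=\zeta\tilde P_t1$.
By (A1), for some $t_0$ we have $\zeta P_{t+t_0}\ge c\,\zeta P_t(K)\,\zeta$
for all $t$. Iterating gives $c\,\zeta P_t(K)\le e^{-\lambda(t+t_0)}$. By
(A2), $b(t+1)\le C+b(t)/4$, so $b$ is bounded. By \eqref{e:loc} and (A3),
\[
\tilde a(t+T+1)\le Cb(t)+\tfrac14\tilde a(t)+\tfrac14\tilde a(t+T).
\]
Hence $A=\sup\tilde a$ is finite and $\limsup b>0$. Since
$b(t+t')\le Ab(t)$, we get $\inf b>0$.

\emph{Step 2: splitting.} Take a new $K$ from (A2), for
$\eps=e^{-\lambda}/(2A)$, and enlarge it so that $\zeta P_1(K)>0$. By (A1)
there are $T$ and $c$ such that $\mathsf P=\tilde P_T$ and
$\chi=cP_1\one_K$ satisfy $\mathsf R:=\mathsf P-\chi\otimes\zeta\ge0$.
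Moreover $\mathsf P1\le Ae^\lambda P_11\le C\chi+\frac12$. The identity
\[
\mathsf P^n1=\mathsf R^n1+\sum_{j<n}(\mathsf R^j\chi)\,\zeta\mathsf P^{n-1-j}1
\]
gives $\sum_j\mathsf R^j\chi\le A/\inf b$. Since
$\mathsf R^{n+1}1\le C\mathsf R^n\chi+\frac12\mathsf R^n1$, the function
$u=\sum_n\mathsf R^n1\ge1$ is bounded. As $\mathsf Ru=u-1\le(1-1/\|u\|)u$, the
spectral radius of $\mathsf R$ on bounded functions is less than $1$.

\emph{Step 3: renewal.} The series $U(\xi)=\sum\xi^n\mathsf R^n$ and
$F(\xi)=\xi\,\zeta U(\xi)\chi$ converge in a disc of radius greater than $1$.
Near $0$,
\[
\sum_n\xi^n\mathsf P^n=U(\xi)+\frac{\xi\,U(\xi)\chi\otimes\zeta U(\xi)}{1-F(\xi)} .
\]
The coefficients of $F$ are nonnegative, so $1\le\|\mathsf P^n1\|\le A$ forces
$F(1)=1$. As $F'(0)=\zeta(\chi)>0$, the only zero of $1-F$ in the closed unit
disc is a simple zero at $1$. Hence $\mathsf P^n$ converges geometrically in
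norm to a nonzero projection $h\otimes\alpha$. Here $\alpha$ is a probability
measure, $\alpha(h)=1$, and $h$ is a positive multiple of $U(1)\chi$.

This projection commutes with $\tilde P_t$, so $\alpha\tilde P_t=k(t)\alpha$
and $\tilde P_th=k(t)h$ for some $k(t)\ge0$. The function $k$ is
multiplicative and bounded, and $k(T)=1$, so $k\equiv1$. Then
$\tilde P_{nT+s}-h\otimes\alpha=(\mathsf P^n-h\otimes\alpha)\tilde P_s$ gives
the estimate in (E). Finally, $h(z)=\tilde P_th(z)\ge c\,\zeta(h)>0$ by (A1).
\end{proof}

\subsection{The three estimates and the structure of the proof}

\begin{prop}\label{p:esc}
Property \textup{(A2)} always holds.
\end{prop}

\begin{prop}\label{p:mix}
Condition \textup{(Acc)} implies \textup{(A1)}.
\end{prop}

\begin{prop}\label{p:abs}
Under \textup{(Acc)}, property \textup{(A3)} holds in each of these cases:
\textup{(a) [T]}; \textup{(b) [M]} and \textup{[R]};
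\textup{(c)} $d\ge2$, \textup{(D)}, \textup{[M]} and \eqref{e:dini}.
\end{prop}

Together with Proposition~\ref{p:crit}, these give all the sufficiency
statements of Theorems~\ref{t:1}--\ref{t:3}. They are proved in this order in
the next three sections.

\section{Escape from the transitory domain}\label{s:esc}

Let $r^\vee=\max(1,\sup r)$. Since $Y$ has additive noise, comparison of
ordinary differential equations gives $N\le\bar N$, where $\bar N$ is the
logistic diffusion with constant growth rate $r^\vee$. The mean of $\bar N$
satisfies $m'\le r^\vee m-\gamma m^2$. Also, $\bar N$ is bounded by the Feller
diffusion obtained for $\gamma=0$, which survives until time $s$ with
probability $1-\exp\big(-y^2r^\vee/(2-2e^{-r^\vee s})\big)$. Therefore
\begin{equation}\label{e:N}
\E_zN_s\le C/s,\qquad P_s1(x,y)\le Cy^2/s\qquad(0<s\le1),
\end{equation}
where $C$ depends only on $r^\vee$ and $\gamma$.

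\begin{proof}[Proof of Proposition \ref{p:esc}]
Let $\eta<1/2$. The equation of $N$, localized in compact sets, gives
\[
\E_z\int_\eta^1(r^\vee-r(X_s))N_s\,ds
\le\E_zN_\eta+r^\vee\int_\eta^1\E_zN_s\,ds\le C/\eta .
\]
Take $K=\{|x|\le R\}\times[y_\wedge,y_\vee]$. For $s\in[\eta,1-\eta]$, we treat
$\{Y_s>y_\vee\}$ and $\{Y_s<y_\wedge,\,1<\tau\}$ by \eqref{e:N}, and
$\{|X_s|>R,\,Y_s\ge y_\wedge\}$ by the last display. The first quantity in
(A2) is then at most
\[
2\eta+\frac C\eta\Big(\frac1{y_\vee^2}+y_\wedge^2
+\frac1{y_\wedge^2\inf_{|x|>R}(r^\vee-r(x))}\Big).
\]
Choosing $\eta$, then $y_\wedge$ and $y_\vee$, then $R$ makes this at most
$\eps$. The choice does not depend on $f,g,\nu$.

By \eqref{e:rec} and Girsanov's theorem, the process started in $K$ has, with
probability bounded below, no jump during $[0,1]$ and stays in a larger
compact set $K_2$. Hence
\[
P_11\le\int_0^1P_s\one_K\,ds+\eps\le C\,P_1\one_{K_2}+\eps ,
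\]
and (A2) holds with $K_2$.
\end{proof}

We record two consequences. Take $\eps=e^{-\rho}$ and use
$e^{\rho u}\le1+e^\rho u$ on $[0,1]$. The Markov property then gives, for each
$\rho>0$, a compact set $K_\rho$ with
\begin{equation}\label{e:exp}
\sup_z\E_z\Big[\exp\Big(\rho\int_0^T\one_{K_\rho^c}(Z_s)\,ds\Big);\,T<\tau\Big]
\le2^T\qquad(T\in\mathbb N).
\end{equation}
A path with at most $k$ jumps spends a time at most $2R(k+1)/v$ in
$\{|x|\le R\}$. So for all $k$ and $\rho$, uniformly in $f,g,\nu$,
\begin{equation}\label{e:few}
e^{\rho T}\sup_z\PR_z(J_T\le k,\,T<\tau)\longrightarrow0\qquad(T\to\infty).
\end{equation}

\section{Mixing properties and accessibility}\label{s:mix}

\subsection{Mixing for $Y$}

\begin{lem}\label{l:Y}
\textup{(i)} Fix $I$. Let $t$ range over a compact subset of $(0,\infty)$, $x$
over a bounded set, and $\bj$ over records with a bounded number of jumps of
bounded size. There is $c>0$ such that, for $y\in I$,
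\[
\PR_{(x,y)}(d\bj,\,Y_t\in dy',\,t<\tau)\ge
c\,\mathbf g(x,\bj)\,\Pi_t(d\bj)\,\one_I(y')\,dy' .
\]
\textup{(ii)} For every compact $K\subset\cZ$ and $\eps>0$ there are
$\eta\in(0,1]$, $I$ and $C$ such that, for $(x,y)\in K$, $s\in[\eta/2,\eta]$
and $\phi\ge0$,
\[
P_s\phi(x,y)\le C\int_I\phi(x-vs\,e_1,y')\,dy'+\eps\|\phi\| .
\]
\end{lem}

\begin{proof}
(i) In \eqref{e:rec}, restrict to the event $\mathcal A$ that $Y$ stays in a
compact interval $I'\subset(0,\infty)$ whose interior contains $I$. The factors
involving $f$ are then bounded below. On $\mathcal A$, the law of $Y$ has
density $e^\Theta$ with respect to Wiener measure, where
$\Theta=\int\bar\psi\,dY-\frac12\int\bar\psi^2ds$ and
$\bar\psi_s=\psi(x_s^\bj,Y_s)\one_{I'}(Y_s)$ is bounded. Under the Brownian
bridge from $y$ to $y'\in I$, the probability of $\mathcal A$ is bounded
below. Also $\E|\Theta|$ is bounded, because the drift of the bridge is
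bounded in $L^1(ds\otimes\PR)$. By Jensen's inequality,
$\E[e^\Theta;\mathcal A]\ge\PR(\mathcal A)\exp(-\E|\Theta|/\PR(\mathcal A))\ge c$.

(ii) Choose $I$ and $\eta$ so that a jump or an exit from $I$ before time
$\eta$ has probability at most $\eps/2$. By Girsanov's theorem and the
Cauchy--Schwarz inequality, the complementary event contributes at most
$C(\int_I\phi(x-vs\,e_1,y')^2dy')^{1/2}$. This is at most
$\frac\eps2\|\phi\|+\frac{C^2}{2\eps}\int_I\phi(x-vs\,e_1,y')\,dy'$.
\end{proof}

\subsection{Mixing for $X$}

We assume (Acc) until the end of Section~\ref{s:abs}. A record of duration
$t>0$ is \emph{admissible} from $x$ if all its jumps lie in $\supp\nu$ and
$\mathbf g(x,\bj)>0$. Simultaneous jumps are allowed. We then write
$x\leadsto x_t^\bj$. Every neighborhood of an admissible record has positive
$\Pi_t$-measure, and $\mathbf g$ is bounded below near $(x,\bj)$.

\begin{lem}\label{l:acc}
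\textup{(a)} For every $x\in\R^d$, the set $\{x'\in\cO:x\leadsto x'\}$ is
dense in $\cO$.

\textup{(b)} For every $x'\in\cO$, the set $\{x:x\leadsto x'\}$ is dense in
$\R^d$.
\end{lem}

\begin{proof}
\emph{Case (D).} Let $\Sigma$ be the closure of the set of displacements
$\sum w_i-vt\,e_1$. It is an additive semigroup containing $0$, $-e_1$ and
$\supp\nu$. By [C] it lies in no half-space through $0$, so finitely many of
its elements positively span $\R^d$. Rounding coefficients shows that every
point is within a fixed distance $R$ of $\Sigma$. By [S], some convolution
power of $\nu$ dominates a nonzero continuous density. So $\Sigma$ contains a
ball and hence, by addition, a ball of radius greater than $R$. Adding this
ball to $\Sigma$ gives $\Sigma=\R^d$.

\emph{Case (A), $d=1$.} Given $x'<W/2$, take $w\in\supp\nu$ with
$w>\max(0,2x')$. From any $x$, drift to $x'-nw$ with $n$ large, and then jump
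$n$ times by $w$. Each jump starts below $-w/2$, so it is advantageous.

\emph{Case (A), $d\ge2$.} Let $\Sigma$ be the bounded set in [C$'$]. Fix $x$,
and a point $x''$ with $x''_1\le0$. Consider the elements of $\Sigma$ with
directions $e_1\pm\eta e_j$, for $j\ge2$ and small $\eta>0$. They have positive
first coordinate, and their transversal parts are small positive multiples of
$\pm e_j$. So a finite list of them has transversal sum
$(x''-x)^\perp+\delta$, with $\delta$ as small as we wish.

Now drift, make these jumps, and then jump $n$ times by an element
$\theta e_1$ of $\Sigma$ with $\theta>0$. Adjust the drift so that the final
first coordinate is $x''_1$. For $n$ large, the jumps of the list start from a
very negative first coordinate, so they are advantageous. The last $n$ jumps
end at a nonpositive first coordinate, so they are advantageous too. Thus
$x\leadsto x''+\delta$ and $x-\delta\leadsto x''$.

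Admissibility is stable under small translations. It remains to show that any
$x'$ can be reached from a point with negative first coordinate. Take a unit
vector $u\perp e_1$ with $u\cdot x'\ge0$, and $w\in\Sigma$ with direction $-u$.
Then $\bar x=x'-w$ satisfies $|\bar x|>|x'|$ and $u\cdot\bar x>0$. Take
$w'\in\Sigma$ with direction $\eta e_1-u$, where $\eta>0$ is so small that
$\bar x\cdot w'<0$. The norm of $\bar x-nw'$ increases with $n$, and its first
coordinate tends to $-\infty$. From this point, $n$ jumps $w'$ and one jump
$w$ are all advantageous and lead to $x'$.
\end{proof}

\begin{lem}\label{l:smooth}
There are integers $\ell,p\ge1$, a number $\eta>0$, a bounded Borel set
$\cB\subset(\R^d)^p$, and open balls $U_0\subset\cO$ and $U_1\subset\R^d$ with
the following properties.

\textup{(a)} The image $\mu$ of $\nu^{\otimes p}|_{\cB}$ under summation has a
bounded density.

\textup{(b)} For every $I$ there is $c>0$ such that, for $z\in U_0\times I$
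and $t\in[\ell,\ell+\eta]$,
\[
\PR_z\big(Z_t\in\cdot\,,\ t<\tau,\ J_t=p,\ (w_1,\dots,w_p)\in\cB\big)
\ge c\,\Leb_{U_1\times I}.
\]
\end{lem}

\begin{proof}
By [S], some $\nu_*^{*k}$ has a nonzero restriction with bounded density. So
there is a Borel set $\cB_0\subset(\R^d)^k$ such that the image of
$\nu^{\otimes k}|_{\cB_0}$ under summation is nonzero with bounded density. We
may assume that all entries of the tuples in $\cB_0$ are nonzero, and that
they exceed $-W$ in the case (A), $d=1$. Take
$(\bar w_1,\dots,\bar w_k)\in\cB_0$ in the support of
$\nu^{\otimes k}|_{\cB_0}$.

Each set $\{x\in\cO:g(x,\bar w_i)>0\}$ is open and nonempty. Fix $x_0\in\cO$.
By Lemma~\ref{l:acc}(a), some record admissible from $x_0$ contains two
disjoint copies of the list $(\bar w_i)$, possibly with other jumps in
between. Let $p$ be its number of jumps, and extend its duration to an integer
$\ell$. Let $\cB$ consist of the $p$-tuples whose entries lie in small balls
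around these jumps, and whose two marked sublists lie in $\cB_0$.

Then $\mu=\mu_0*\mu_0*\mu_1$, where $\mu_0,\mu_1$ are finite and nonzero, and
$\mu_0$ has a bounded density. So $\mu$ has a bounded continuous density,
which is bounded below on a ball $B(\bar x,3\rho)$. With $\rho$ small, take
$U_0=B(x_0,\rho)$, $\eta=\rho/v$ and $U_1=B(x_0-v\ell e_1+\bar x,\rho)$. To
get (b), integrate Lemma~\ref{l:Y}(i) over $\cB$ and over jump times close to
those of the chosen record.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:mix}]
Take $I$ with $K\cup K'\subset\R^d\times I$, and put
$\zeta_1=\Leb_{U_1\times I}$. By Lemmas~\ref{l:acc}(a) and~\ref{l:Y}(i), each
$x$ has a neighborhood $U$ and a time $t_x$ such that
$P_{t_x}(z,U_0\times I)\ge c$ on $U\times I$. By Lemma~\ref{l:smooth},
$P_t(z,\cdot)\ge c\,\zeta_1$ on $U\times I$ for $t\in t_x+[\ell,\ell+\eta]$.
Taking $x\in U_1$ gives $\zeta_1P_t\ge c\,\zeta_1$ on an interval of times.
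Hence $\zeta_1P_t\ge c_t\,\zeta_1$ for every large $t$, with $c_t>0$.

A fixed record acts on $X$ by translation, which preserves Lebesgue measure.
So by Lemmas~\ref{l:acc}(b) and~\ref{l:Y}(i), each $x'\in\cO$ has a
neighborhood $U'$ and a time $t'$ with $\zeta_1P_{t'}\ge c\,\Leb_{U'\times I}$.
Covering $K$ and $K'$ by finitely many sets $U\times I$ and $U'\times I$ gives
(A1).
\end{proof}

\section{Absorption with failures}\label{s:abs}

\subsection{Reduction to a stopping time, and the case [T]}

The drift regularizes the first coordinate of $X$, and the noise regularizes
$Y$. Only $X^\perp$ needs attention.

\begin{lem}\label{l:stop}
Suppose that for every compact $K$ and $\eps>0$ there are $T\ge1$, $C$ and a
compact $K_1\subset\cZ_0$ with the following property. For each $z\in K$ there
is a stopping time $\sigma\in[0,T-1]\cup\{\infty\}$ such that $\sigma<\tau$
and $Z_\sigma\in K_1$ whenever $\sigma<\infty$, and
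\[
\PR_z(\sigma=\infty,\,T<\tau)\le\eps e^{-\lambda T},\qquad
\PR_z(\sigma<\infty,\,X_\sigma^\perp\in d\xi)\le C\,d\xi .
\]
(The last condition is void if $d=1$.) Then \textup{(A3)} holds.
\end{lem}

\begin{proof}
For $s\le1$, the Markov property at $T$ and at $\sigma$ gives
\[
P_{T+t}1(z)\le\eps e^{-\lambda T}a(t)+\E_z[P_sP_t1(Z_\sigma);\sigma<\infty].
\]
Apply Lemma~\ref{l:Y}(ii) on $K_1$, with $\phi=P_t1$ and error
$\eps e^{-\lambda T}$. Averaging over $s\in[\eta/2,\eta]$ integrates the first
coordinate, and the bound on $X^\perp_\sigma$ integrates the others. Since the
drift leaves $\cO$ invariant, we obtain (A3) with $2\eps$ in place of $\eps$.
\end{proof}

We use two simple facts. First, given $K$, $T$ and $\eps'>0$, there is an
interval $I$ with
\begin{equation}\label{e:I}
\sup_{z\in K}\PR_z(Y\text{ leaves }I\text{ during }[0,T-1],\ T<\tau)\le\eps'.
\end{equation}
For the upper end this holds because $\bar N$ does not explode, and for the
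lower end it follows from \eqref{e:N}. Second, consider the event that the
first $j$ jumps occur before $T$, and while $f(Y)g(X,\cdot)\le C$. By the
compensation formula, the law of their sizes on this event is at most
\begin{equation}\label{e:dom}
(CT)^j\,\nu^{\otimes j}/j!\,.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:abs}(a)]
Let $K\subset\{|x|\le R\}$. If $d=1$ and (D) holds, take $\sigma=0$. If $d=1$
and (A) holds, then $|X|$ decreases at speed at least $v$ while $X>0$. Take
$T=1+R/v$, and $I$ from \eqref{e:I} with $\eps'=\eps e^{-\lambda T}$. Let
$\sigma$ be the first time when $X\le0$, or $\infty$ if $Y$ leaves $I$
earlier. Then $K_1=[-R,0]\times I$ is suitable.

Now let $d\ge2$, and let $\varrho$ be the density of $(\nu^\perp)^{*k}$. Take
for $\sigma$ the time of the $k$-th jump, unless one of four failures occurs,
in which case $\sigma=\infty$. Jointly with $\{T<\tau\}$, each failure is given
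probability at most $\eps e^{-\lambda T}/4$ outside the preceding ones.
\begin{enumerate}
\item There are fewer than $k$ jumps by time $T-1$. This fixes $T$, by
\eqref{e:few}.
\item $Y$ leaves $I$ before the $k$-th jump. This fixes $I$, by \eqref{e:I}.
\item For some $i\le k$, $|w_i|>R_i$. Choose $R_1,\dots,R_k$ successively. By
[H2], once the earlier jumps are bounded, the intensity of such a jump is at
most $C\nu\{|w|>R_i\}$.
\item $\varrho(w_1^\perp+\dots+w_k^\perp)>M$. By \eqref{e:dom}, this has
probability at most $C\int_{\{\varrho>M\}}\varrho$, which is small for $M$ large.
\end{enumerate}
On $\{\sigma<\infty\}$, the state $Z_\sigma$ lies in a compact set and
$X_\sigma^\perp$ has density at most $CM$. So Lemma~\ref{l:stop} applies.
\end{proof}

\subsection{Trajectories that avoid regularization}\label{s:block}

For the rest of this section, assume [M] and $d\ge2$, so that $\cZ_0=\cZ$. (For
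$d=1$, case (b) is contained in case (a).) Take $\ell,p,\cB,\mu$ from
Lemma~\ref{l:smooth}. A \emph{block} is a run of $p$ consecutive jumps whose
sizes form an element of $\cB$. Let $\Gamma_t$ be the event that $t<\tau$ and
no block occurs in $[0,t]$. Define
\[
q_t(z)=\PR_z(\Gamma_t),\qquad S\phi(z)=\E_z[\phi(Z_\ell);\Gamma_\ell].
\]
The Markov property gives $q_{t+s}\le P_sq_t$,
$\|q_{t+s}\|\le\|q_t\|\|q_s\|$ and $q_{n\ell}\le S^n1$.

\begin{lem}\label{l:gap}
If $\|q_t\|<e^{-\lambda t}$ for some $t$, then \textup{(A3)} holds.
\end{lem}

\begin{proof}
By submultiplicativity, choose $T$ with
$\|q_{T-1}\|\le\eps':=\eps e^{-\lambda T}/3$. Take $I$ from \eqref{e:I}. Let
$\sigma$ be the time at which the first block is completed. Set
$\sigma=\infty$ instead if this time exceeds $T-1$, if $Y$ has left $I$ by
then, or if $|X|>R$ at that time. While $Y\in I$, the jumps are among those of
a Poisson process of intensity $C\,dt\,\nu(dw)$. So the last failure costs at
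most $\eps'$ for $R$ large. By \eqref{e:dom}, the law of $X_\sigma-x$ on
$\{\sigma<\infty\}$ is at most
$\sum_{j\ge p}\frac{(CT)^j}{j!}\,\nu^{*(j-p)}*\mu$, which has a bounded
density. As $|X_\sigma|\le R$, Lemma~\ref{l:stop} applies.
\end{proof}

To prove cases (b) and (c), it therefore suffices to derive a contradiction
from
\begin{equation}\label{e:bad}
\|q_t\|\ge e^{-\lambda t}\quad\text{for all }t\ge0 .
\end{equation}
The next lemma shows that only exceptional starting points can be responsible
for \eqref{e:bad}.

\begin{lem}\label{l:pot}
The function $\cU=\sum_{n\ge0}e^{\lambda\ell n}S^n1$ is locally integrable on
$\cZ$.
\end{lem}

\begin{proof}
Let $\zeta$ be the uniform law on a compact set of positive measure. Take $K$
from (A2) with $\eps=e^{-\lambda\ell}/2$, and put $\chi=P_1\one_K$ and
$D=P_\ell-S$. Using (A1), Lemma~\ref{l:smooth}(b) and (A1) again, we find
integers $i,j$ with $P_{i\ell}DP_{j\ell}\ge c\,\chi\otimes\zeta$.

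Cut time into periods of length $\ell$, numbered from $1$. The number
$\zeta S^kP_{i\ell}DP_{(n-k-i-1)\ell}1$ is the probability of an event on which
$n\ell<\tau$, and on which the first period containing a block has index in
$(k,k+i+1]$. A trajectory belongs to at most $i+1$ of these events. With
$b_n=\zeta P_{n\ell}1$ and $L=i+j+1$, this gives
\[
(i+1)\,b_n\ge c\sum_{k\le n-L}\zeta(S^k\chi)\,b_{n-L-k}.
\]
For $0<\xi<e^{\lambda\ell}$, the series $\sum b_n\xi^n$ is finite and
positive. Multiplying by $\xi^n$ and summing gives
$c\sum_k\xi^{k+L}\zeta(S^k\chi)\le i+1$. Hence
$\sum_ke^{\lambda\ell k}\zeta(S^k\chi)<\infty$. Since
$S1\le P_11\le C\chi+e^{-\lambda\ell}/2$, we conclude that $\zeta(\cU)<\infty$.
\end{proof}

\begin{lem}\label{l:start}
Assume \eqref{e:bad}. There are an interval $I$, a set $\cT$ of positive
integers with positive lower density, and a bounded family $(x_T)_{T\in\cT}$
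such that
\[
\bar q_T(x_T)\ge c\,e^{-\lambda T}\quad(T\in\cT),\qquad\text{where }\
\bar q_T(x)=\frac1{|I|}\int_Iq_T(x,y)\,dy .
\]
\end{lem}

\begin{proof}
Put $A_T=e^{\lambda T}\|q_T\|\ge1$. Use \eqref{e:loc}, and then
$q_{T+1}\le P_\eta q_T$ with Lemma~\ref{l:Y}(ii), both for
$\eps=e^{-2\lambda}/4$. We get
\[
A_{T+2}\le Ce^{\lambda T}\sup_{|x|\le R}\bar q_T(x)+\tfrac12A_T .
\]
So the required bound holds on the set $\cT$ of even $T>0$ with
$A_{T+2}\ge\frac34A_T$. We always have $A_{T+2}\le e^{2\lambda}A_T$. If $k$ of
the numbers $2,4,\dots,2n$ lie in $\cT$, then
$1\le A_{2n+2}\le A_2\,e^{2\lambda k}(3/4)^{n-k}$. Hence $\liminf k/n>0$.
\end{proof}

For $T\in\cT$, start the process from $X_0=x_T$ with $Y_0$ uniform on $I$. Let
$\Q_T$ denote its law, and the expectation, conditioned on $\Gamma_T$. By
Jensen's inequality and Lemma~\ref{l:start},
\begin{equation}\label{e:ent}
\E[e^\Theta;\Gamma_T]\le1\quad\Longrightarrow\quad\Q_T[\Theta]\le\lambda T+C .
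\end{equation}
By the exponential supermartingale inequality, this applies, for predictable
$H$ and $F$, to
\begin{align*}
\Theta_H&=\int_0^TH_s\,dB_s-\frac12\int_0^TH_s^2\,ds,\\
\Theta^F&=\sum_{t_i\le T}F(t_i,w_i)
-\int_0^T\!\!\int(e^{F(s,w)}-1)f(Y_s)g(X_s,w)\,\nu(dw)\,ds .
\end{align*}
For $H=2Y$, the equation of $N$ gives
$\Theta_H=N_T-N_0+\int_0^T(\gamma N_s^2-r(X_s)N_s-2N_s)\,ds$. Using this, and
then $F=1$ together with [M], we obtain
\begin{equation}\label{e:mom}
\Q_T\Big[\int_0^T\big(N_s^2+|r(X_s)|N_s\big)ds\Big]\le CT,\qquad
\Q_T[J_T]\le CT .
\end{equation}

\subsection{Proof of Proposition \ref{p:abs}(b)}

Assume [R] and \eqref{e:bad}. Let $m_T=T^{-1}\int_0^T\Q_T(Z_t\in\cdot)\,dt$. By
\eqref{e:exp} and \eqref{e:ent}, $m_T(K_\rho^c)\le C/\rho$. So along a
subsequence of $\cT$, the measures $m_T$ converge weakly to a probability
measure $m$ on $\cZ$. Let $m_X$ be its marginal on $\R^d$.

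\paragraph{Step 1: $m_X$ is absolutely continuous.}
Put $F_0=\log(1+\|g\|f(Y_s))$. By \eqref{e:ent}, \eqref{e:mom} and [M], we have
$\Q_T[\sum_iF_0(t_i)]\le CT$. Let $\phi\in C_b^1(\R^d)$, and take
$F=\nabla_w\phi(X_{s-})-F_0$. Then $(e^F-1)fg\le e^{\nabla_w\phi}$, and
\[
\sum_{t_i\le T}\nabla_{w_i}\phi(X_{t_i-})
=\phi(X_T)-\phi(X_0)+v\int_0^T\partial_1\phi(X_s)\,ds .
\]
So \eqref{e:ent} gives, with $C$ independent of $\phi$ and $T$,
\[
\int\Big[v\,\partial_1\phi-\int\big(e^{\nabla_w\phi}-1\big)\nu(dw)\Big]dm_T
\le C+\frac{2\|\phi\|}T .
\]
The integrand is bounded and continuous. Hence $\cI(m_X)\le C$, and [R] applies.

\paragraph{Step 2: $S$ preserves bounded continuous functions.}
Under [M] the lag does not explode, so $\tau$ is the hitting time of $0$ by
$N$. Until $|X|+N$ exceeds any given level, a Girsanov change with bounded
integrand turns $N$ into a critical Feller diffusion. Hence the law of $\tau$
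has no atom at $\ell$.

Let $z_n\to z$, and drive the processes $Z^n$ and $Z$ by the same
$(B,\mathcal M)$. Before any $t<\tau$, only finitely many points of
$\mathcal M$ matter, and almost surely none lies on the threshold
$u=f(Y_s)g(X_{s-},w)$. By continuity and Gronwall's lemma, $Z^n$ has the same
record as $Z$ on $[0,t]$ for large $n$, and converges uniformly to $Z$ there.
Thus $\phi(Z^n_\ell)\one_{\Gamma_\ell^n}\to\phi(Z_\ell)\one_{\Gamma_\ell}$ on
$\{\ell<\tau\}$, for $\phi$ continuous. Next, apply \eqref{e:N} to $Z^n$ at the
time when $Y$ first hits a small level $\eps$. This gives
\[
\limsup_n\PR(\tau<\ell-\eta,\ \ell<\tau^n)\le C\eps^2/\eta .
\]
Letting $\eps\to0$ and then $\eta\to0$ proves the claim.

\paragraph{Step 3: a variational inequality.}
We claim that, for every bounded Borel function $\phi\ge1$ on $\cZ$,
\begin{equation}\label{e:var}
\int\log\frac{\phi}{S\phi}\,dm\le\lambda\ell .
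\end{equation}
Suppose first that $\phi$ is continuous. For $s\in[0,\ell)$, let $e^\Theta$ be
the product of the ratios $\phi(Z_{s+(k+1)\ell})/S\phi(Z_{s+k\ell})$ over all
$k\ge0$ with $s+(k+1)\ell\le T$. The Markov property gives
$\E[e^\Theta;\Gamma_T]\le1$. Apply \eqref{e:ent}, shift the index in the
numerators, and integrate in $s$:
\[
\Q_T\Big[\int_0^{T-\ell}\log\frac\phi{S\phi}(Z_t)\,dt\Big]
\le\ell\,(\lambda T+C+\log\|\phi\|).
\]
The integrand is bounded below, and it is continuous by Step 2. So
\eqref{e:var} follows on letting $T\to\infty$. A Borel $\phi$ is an
$(m+mS)$-almost everywhere limit of continuous functions $\phi_n$ with values
in $[1,\|\phi\|]$. Then $S\phi_n\to S\phi$ $m$-almost everywhere, and Fatou's
lemma gives the general case.

\paragraph{Step 4: conclusion.}
Let $F\subset\cZ$ be a Lebesgue null Borel set. Given the record, $X_\ell$ is a
translate of $X_0$ and $Y_\ell$ has a density on $(0,\infty)$. So
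\eqref{e:rec} and Step 1 give $mS(F)=0$. With $\phi=1+M\one_F$, inequality
\eqref{e:var} yields $m(F)\log(1+M)\le\lambda\ell$ for all $M$. Hence
$m(F)=0$. By Lemma~\ref{l:pot}, $\cU$ is therefore finite $m$-almost everywhere.

Now take $\phi=\min(\cU,M)$ in \eqref{e:var}. Since
$e^{\lambda\ell}S\cU=\cU-1$, we get
\[
\int_{\{\cU\le M\}}\log\frac{\cU}{\cU-1}\,dm\le\lambda\ell\;m(\cU>M).
\]
As $M\to\infty$, the left side has a positive limit and the right side tends
to $0$. This contradiction excludes \eqref{e:bad}. \qed

\subsection{Proof of Proposition \ref{p:abs}(c)}\label{s:low}

Assume (D), \eqref{e:dini} and \eqref{e:bad}. Let
$\mathcal D=\{\delta\in\R^{d-1}:0<|\delta|\le1,\ \omega(\delta)\le1\}$. This
set is symmetric, and $\int_{\mathcal D}d\delta/\omega(\delta)=\infty$. Fix
$\delta\in\mathcal D$ and write $\omega=\omega(\delta)$, which is positive by
[H3]. We show that shifting $x_T$ by one of $\pm\delta$ costs at most a factor
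$e^{-C\omega T}$.

\paragraph{Step 1: first differences of $r$.}
Summing second differences gives
\[
r^\vee\ge r(x\pm n\delta)\ge r(x)\pm n\nabla_\delta r(x)-\omega n^2
\qquad(n\ge1).
\]
Taking $n=\lceil((1+r^\vee-r(x))/\omega)^{1/2}\rceil$, and doing the same with
$-\delta$, we obtain
\begin{equation}\label{e:gla}
|\nabla_{\pm\delta}r(x)|^2\le C\omega\,(1+|r(x)|).
\end{equation}

\paragraph{Step 2: shifting the whole trajectory.}
Take the process started from $x_T+\delta$, and translate it by $-\delta$. It
becomes the process started from $x_T$ with coefficients $r(\cdot+\delta)$ and
$g(\cdot+\delta,\cdot)$. The event $\Gamma_T$ is unchanged, because blocks
depend only on jump sizes. By \eqref{e:rec} and Girsanov's theorem,
$\bar q_T(x_T+\delta)=\bar q_T(x_T)\,\Q_T[L^\delta]$, where
\begin{align*}
\log L^\delta={}&\sum_{t_i\le T}\log\frac{g(X_{t_i-}+\delta,w_i)}{g(X_{t_i-},w_i)}
-\int_0^Tf(Y_s)\nabla_\delta G(X_s)\,ds\\
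&+\frac12\int_0^T\nabla_\delta r(X_s)\,Y_s\,dB_s
-\frac18\int_0^T|\nabla_\delta r(X_s)|^2N_s\,ds .
\end{align*}
When we add the expressions for $\delta$ and $-\delta$, the first three terms
produce second differences. Put $H_s=-\Delta_\delta r(X_s)Y_s/(2\omega)$, so
that $|H|\le Y/2$. By [M] and \eqref{e:gla},
\[
\log(L^\delta L^{-\delta})\ge-\omega\,\Xi,\qquad
\Xi=J_T+\int_0^TH_s\,dB_s+C\int_0^T\big(1+N_s+|r(X_s)|N_s\big)ds .
\]
By \eqref{e:ent} for $\Theta_H$ and by \eqref{e:mom}, $\Q_T[\Xi]\le CT$
uniformly in $\delta$. Since
$L^\delta+L^{-\delta}\ge2(L^\delta L^{-\delta})^{1/2}$, Jensen's inequality
gives
\begin{equation}\label{e:shift}
\bar q_T(x_T+\delta)+\bar q_T(x_T-\delta)\ge c\,e^{-\lambda T}e^{-C\omega(\delta)T}.
\end{equation}

\paragraph{Step 3: conclusion.}
Apply Lemma~\ref{l:Y}(i) to the empty record. For bounded $x$, $y\in I$ and
$s\in[1,2]$, it gives
\[
q_T(x+vs\,e_1,y)\ge q_{T+s}(x+vs\,e_1,y)\ge c\,\bar q_T(x).
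\]
Integrate this over $s$, $y$ and $x\in x_T+\mathcal D$, and use
\eqref{e:shift}. For a compact set $K'$ independent of $T\in\cT$, we get
\[
\int_{K'}e^{\lambda T}q_T(z)\,dz\ge c\int_{\mathcal D}e^{-C\omega(\delta)T}d\delta .
\]
The $n$-th element of $\cT$ is at most $Cn$, and
$\sum_{T\ge0}e^{\lambda T}q_T\le\ell e^{\lambda\ell}\cU$. Hence
\[
\int_{K'}\cU(z)\,dz\ge c\sum_{n\ge1}\int_{\mathcal D}e^{-C\omega(\delta)n}d\delta
\ge c\int_{\mathcal D}\frac{d\delta}{\omega(\delta)}=\infty .
\]
This contradicts Lemma~\ref{l:pot}, and excludes \eqref{e:bad}. \qed

\section{Necessity of the conditions}\label{s:nec}

\subsection{Proof of Theorem \ref{t:1}(i)}

Assume (E). If [C] fails for some $u$, then $u\cdot X_t$ is nonincreasing.
Since $h>0$, the measure $\alpha$ is then carried by
$\{(x',y'):u\cdot x'\le u\cdot x\}$ for every $x$, which is impossible. So [C]
holds.

By \eqref{e:rec}, if $Z_0$ has a density, then so does $X_t$ on $\{t<\tau\}$.
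Convergence in total variation shows that
\begin{equation}\label{e:ac}
\text{the marginal of $\alpha$ on $\R^d$ is absolutely continuous.}
\end{equation}
Now start from a point with $x\in\cO$. In the case (A), $d=1$, a positive jump
$w\le W$ ends below $w/2$, and a negative jump from $x<W/2$ exceeds $-W$. So
$\cO$ is invariant and only jumps in $(-W,\infty)$ occur. In all cases, the law
of $X_t$ on $\{t<\tau\}$ is thus absolutely continuous with respect to a
translate of $\sum_k\nu_*^{*k}/k!$. If [S] failed, these laws would be
singular, and so would their normalized limit in total variation. This
contradicts \eqref{e:ac}. \qed

\subsection{Proof of Theorem \ref{t:2}(ii)}

Only the necessity of [R] remains. Suppose that $\cI(m)<\infty$, and that
$m(F)=2\eps>0$ for a compact Lebesgue null set $F\subset\R^d$. Take $f=g=1$,
so that $X$ is a L\'evy process independent of $B$. Choose a continuous,
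$m$-integrable function $r_0\le0$ tending to $-\infty$. For bounded continuous
$V\ge0$, let $\lambda(V)$ be the rate $\lambda$ of the model with $r=r_0-V$. We
find $V$ for which (E) fails.

\paragraph{Step 1: bounds on $\lambda(V)$.}
We show that $\lambda(\cdot)$ is $1$-Lipschitz for the supremum norm, and that
\begin{equation}\label{e:lam}
\inf V\le\lambda(V)\le m(V)+C_0,\qquad C_0=\cI(m)-m(r_0)+2\sqrt\gamma .
\end{equation}
By \eqref{e:N}, $\E_zN_{t+1}\le CP_t1(z)$ and $P_{t+1}1(z)\le C\,\E_zN_t$. So
$\lambda(V)$ is also the decay rate of $\sup_z\E_zN_t$. The lower bound follows
from $\E_zN_{t+1}\le e^{-t\inf V}\E_zN_1$.

Before $\tau$, the process $(N_t/N_0)\exp(-\int_0^t(r(X_s)-\gamma N_s)ds)$ is
the stochastic exponential of $\int2Y^{-1}dB$. Girsanov's theorem gives
\[
\E_zN_t=y^2\,\E_z^*\Big[\exp\int_0^t\big(r(X_s)-\gamma N_s\big)ds\Big].
\]
Under $\E^*$, the law of $X$ is unchanged and $N$ has drift
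$4+r(X)N-\gamma N^2$, so it neither vanishes nor explodes. This process $N$ is
nondecreasing in $r$, so $\lambda(V+\eta)\le\lambda(V)+\eta$ for constants
$\eta\ge0$. By comparison, $\lambda(\cdot)$ is also nondecreasing. The
Lipschitz bound follows.

For $y^2=2/\sqrt\gamma$ we have $\E^*[N_s\mid X]\le2/\sqrt\gamma$, since the
drift is at most $4-\gamma N^2$. By Jensen's inequality,
\[
\E_zN_t\ge y^2e^{-2\sqrt\gamma\,t}\,u_t(x),\qquad
u_t(x)=\E_x\Big[\exp\int_0^tr(X_s)\,ds\Big].
\]
If $r$ is replaced by a function in $C_b^1$, then $\phi_t=\log u_t$ lies in
$C_b^1$ and solves
\[
\partial_t\phi_t=r-v\,\partial_1\phi_t+\int\big(e^{\nabla_w\phi_t}-1\big)\nu(dw).
\]
Hence $m(\log u_t)\ge t\,(m(r)-\cI(m))$. Our $r$ is a decreasing limit of
functions in $C_b^1$, so this inequality holds for it too, by monotone
convergence. This proves \eqref{e:lam}.

\paragraph{Step 2: choice of $V$.}
Ekeland's principle \cite{Ek} states the following. Let $\Phi$ be continuous
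and bounded above on a complete metric space, and let $V_0$ be any point. Then
there is $V$ such that $\Phi(V)\ge\Phi(V_0)+\eps\operatorname{dist}(V,V_0)$,
and $\Phi(V')\le\Phi(V)+\eps\operatorname{dist}(V,V')$ for all $V'$.

Apply it to $\Phi(V)=\lambda(V)-m(V)\le C_0$ and to the constant
$V_0=1+C_0/\eps$. As $\Phi(V_0)\ge0$, we get $\|V-V_0\|\le C_0/\eps$, so
$V\ge1$. Put $\chi_j=(1-j\operatorname{dist}(\cdot,F))_+$. Since
$m(\chi_j)\ge2\eps$,
\begin{equation}\label{e:eke}
\lambda(V-\eta\chi_j)\le\lambda(V)-\eps\eta\qquad(0<\eta\le1,\ j\ge1).
\end{equation}

\paragraph{Step 3: (E) fails for this $V$.}
Suppose that it holds, with characteristics $\alpha,h,\lambda$. Let $P'$ be the
semigroup associated with $V-\eta\chi_j$. Girsanov's theorem and Pinsker's
inequality give, for any initial law $\zeta$,
\begin{equation}\label{e:pin}
\|\zeta P_t'-\zeta P_t\|_{TV}^2\le\eta^2\,\E_\zeta\int_0^t\chi_j(X_s)N_s\,ds .
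\end{equation}
For $\zeta=\delta_{(x,y)}$ the right side is at most $\eta^2y^2t$, since
$r\le0$.

Choose $T$ so that the error in (E) at time $T$ is at most $e^{-\lambda}/6$,
and put $\eps'=e^{-\lambda(T+1)}/6$. By \eqref{e:N}, choose $y_\vee$ so that
$P_1'(z,\{y>y_\vee\})\le\eps'$ for all $z,\eta,j$. Finally, fix $\eta\in(0,1]$
with $\eta\,y_\vee\sqrt T\le\eps'$. Then $\mathsf P=e^{\lambda(T+1)}P'_1P'_T$
satisfies, for $\phi\ge0$,
\[
\|\mathsf P\phi\|\le\tfrac12\|\phi\|+e^\lambda\|h\|\,\alpha(\phi),\qquad
\alpha(\mathsf P\phi)\le\eps_j\|\phi\|+\alpha(\phi).
\]
The second bound is \eqref{e:pin} with $\zeta=\alpha$, and
$\eps_j^2=C\int\chi_j(x)\,y^2\,d\alpha$. By \eqref{e:N},
$\int y^2d\alpha=e^\lambda\E_\alpha N_1<\infty$. So $\eps_j\to0$, by
\eqref{e:ac} and dominated convergence.

The spectral radius of $\mathsf P$ is therefore at most that of the matrix
\[
\begin{pmatrix}1/2&e^\lambda\|h\|\\ \eps_j&1\end{pmatrix},
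\]
which tends to $1$ as $j\to\infty$. By \eqref{e:eke}, it is at least
$e^{\eps\eta(T+1)}$ for every $j$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{t:3}(ii)}

\paragraph{Step 1: a one-dimensional family.}
Let $\nu_1$ be the uniform law on $[-1,1]$. Let $P^\theta$ be the semigroup for
$d=1$, $\nu=\nu_1$, $f=1$, $r(x)=-x^2$ and constant $g=\theta>0$. By
Theorem~\ref{t:1}, it satisfies (E) with some rate $\Lambda(\theta)$. The
operator
\[
P_1^\theta\phi(z)=e^{1-\theta}\,\E_z^{g=1}\big[\theta^{J_1}\phi(Z_1);1<\tau\big]
\]
depends analytically on $\theta$ in operator norm. By (E),
$e^{-\Lambda(\theta)}$ is a simple eigenvalue, and the rest of the spectrum
lies in a strictly smaller disc. Such an eigenvalue and its spectral
projection depend analytically on the parameter \cite[Chapter VII, \S1]{Ka}.
Hence $\Lambda$ is analytic, and $\|P_t^\theta1\|\le Ce^{-\Lambda(\theta)t}$
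locally uniformly in $\theta$.

We also have $e^{-\Lambda(\theta)T}\le\theta T+\sup_z\PR_z(J_T=0,T<\tau)$. By
\eqref{e:few}, $\Lambda(\theta)\to\infty$ as $\theta\to0$, so
$\Lambda'(\theta_0)<0$ for some $\theta_0$. Choose $\eta\in(0,\theta_0)$ and
$c_1>0$ such that
\[
\Lambda(\theta)\ge\Lambda(\theta_0)+2c_1(\theta_0-\theta)
\qquad(\theta_0-\eta\le\theta\le\theta_0).
\]

\paragraph{Step 2: the model.}
Let $\nu_2$ be the uniform law on the unit ball of $\R^d$. For
$0<\eps\le c_1$, take $f=1$, $r(x)=-|x|^2$, and
\[
\nu=\nu_1\otimes\delta_0+\eps\nu_2,\qquad
g(x,w)=\theta_0-\eta\,\kappa(x^\perp),\qquad
\kappa(\xi)=\frac{|\xi|^\beta}{1+|\xi|^\beta}.
\]
Both $g$ and $\log g$ oscillate by $O(|\delta|^\beta)$ on
$\{|x^\perp|\le3|\delta|\}$, and their Hessians are $O(|x^\perp|^{\beta-2})$.
Hence $\omega(\delta)=O(|\delta|^\beta)$ for $|\delta|\le1$.

Let $S_t$ be the semigroup killed at the first jump coming from $\nu_2$, and put
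$\lambda_*=\Lambda(\theta_0)+\eps\theta_0$. Until that jump, $X^\perp$ is
constant. Since $r(x)\le-x_1^2$, comparison with Step 1 gives
\[
e^{\lambda_*t}S_t1(z)\le Ce^{-c_1\eta\kappa(x^\perp)t},
\]
with $C$ independent of $\eps$. If $x^\perp=0$, then
$S_t1(z)=e^{-\eps\theta_0t}P_t^{\theta_0}1(x_1,y)$, so the left side has a
positive limit.

\paragraph{Step 3: the conditioned law keeps a singular part.}
Put $\mathcal J\phi(x,y)=\int g(x,w)\phi(x+w,y)\,\nu_2(dw)$. Decomposing at the
last jump coming from $\nu_2$ gives
\[
P_t=S_t+\eps\int_0^tP_{t-s}\,\mathcal JS_s\,ds .
\]
The measure $\nu_2^\perp$ has a bounded density, and
$\kappa(\xi)\ge\frac12\min(|\xi|^\beta,1)$. Therefore
\[
e^{\lambda_*s}\|\mathcal JS_s1\|\le k(s):=C(1+s)^{-(d-1)/\beta}.
\]
Since $d>1+\beta$, the function $k$ is integrable. Fix $\eps$ with
$\eps\int_0^\infty k<1$. The decomposition then shows that
$e^{\lambda_*t}\|P_t1\|$ is bounded. For every $z$ with $x^\perp=0$, it follows
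that
\[
\liminf_{t\to\infty}\PR_z(X_t^\perp=0\mid t<\tau)
\ge\liminf_{t\to\infty}\frac{S_t1(z)}{P_t1(z)}>0 .
\]
If (E) held, $\alpha$ would charge $\{x^\perp=0\}$, contrary to
\eqref{e:ac}. \qed

\end{document}
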